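\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\OO}{\mathbb O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
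\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\title[Moduli of abelian varieties with inseparable polarization]{Failure of the Cohen--Macaulay property for moduli of abelian varieties with inseparable polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the flat integral model of the moduli space of $g$-dimensional abelian varieties with a polarization of fixed type, at a prime dividing the degree. For $g\geq 3$ we show that it is not Cohen--Macaulay, except possibly for two series of types and finitely many further ones, up to scaling. We also show that its normalization is in general not Cohen--Macaulay.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $W$ be its ring of Witt vectors, and let $e=(e_1,\dots,e_g)$ be a tuple of integers with $0\leq e_1\leq\dots\leq e_g$. We call $e$ a \emph{type}, and we put $d=p^{e_1+\dots+e_g}$. Write $\cA_{g,d}$ for the moduli stack over $W$ of $g$-dimensional abelian varieties with a polarization of degree $d^2$. In its generic fiber, the locus where the kernel of the polarization is geometrically isomorphic to $\bigoplus_i(\ZZ/p^{e_i})^2$ is open and closed. This article is about the scheme-theoretic closure
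\[
\cA_e\subseteq\cA_{g,d}
\]
of that locus. It is the natural flat model of the Siegel modular variety of paramodular level $e$. Restricting to $p$-power degrees is harmless, since by the Serre--Tate theorem the prime-to-$p$ part of a polarization has no effect on the singularities.

The paramodular group is parahoric exactly when $e_g-e_1\leq1$. Integral models at parahoric level are Cohen--Macaulay in great generality, and this is what makes duality available for their coherent cohomology. Moreover, the union $\cA_{g,d}$ of all $\cA_e$ of a given degree is a local complete intersection. These two facts lead to the following problem.

\begin{question}
Is $\cA_e$ Cohen--Macaulay for every type $e$? If not, is this at least true for its normalization?
\end{question}

The earlier work that bears on this question is as follows:
\begin{itemize}
\item Mumford showed that the deformation space of a polarized abelian variety is cut out by $g(g-1)/2$ equations in $g^2$ variables; see \cite{Oor71}. Norman and Oort \cite{NO80} proved that the special fiber of $\cA_{g,d}$ has pure dimension $g(g+1)/2$ and that its ordinary locus is dense. Hence $\cA_{g,d}$ is a flat local complete intersection. For $g\leq2$ it follows that every $\cA_e$ is Cohen--Macaulay.

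\item De Jong \cite{dJo93a} determined the irreducible components of the special fiber of $\cA_{g,d}$.

\item For $e_g-e_1\leq1$ the singularities are described by local models; see \cite{dJo93b,RZ96}. G\"ortz \cite{Gor03} proved that these are flat with reduced special fiber. The Cohen--Macaulay property of parahoric models was established by Chai and Norman \cite{CN92} for the Siegel parahoric. For odd $p$ and general parahorics see He \cite{He13} and Haines and Richarz \cite{HR23}.
\end{itemize}
As far as we know, neither part of the question has been answered for any $g\geq3$. We give a negative answer to both.

\subsection{Overview}

A \emph{segment} of $e$ is a tuple $(e_i,e_{i+1},\dots,e_j)$ of consecutive entries. We write $\beta^{(m)}$ for the entry $\beta$ repeated $m\geq 1$ times.

\begin{theorem}[\textit{cf.} Section~\ref{sec:S2}]\label{thm:A}
Suppose that $e$ has a segment of one of the following forms:
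\begin{enumerate}[label=\textup{(\alph*)}]
\item $(\alpha,\beta^{(m)},\gamma)$ with $\alpha<\beta<\gamma$, where $\gamma-\alpha\geq3$ or $m=1$;
\item $(\alpha,\alpha,\gamma,\gamma)$ with $\gamma-\alpha\geq3$.
\end{enumerate}
Then $\cA_e$ does not satisfy Serre's condition $(S_2)$. In particular, it is not Cohen--Macaulay.
\end{theorem}

There is no restriction on $p$. The smallest example is the moduli space of abelian threefolds with a polarization with elementary divisors $(1,p,p^2)$. Adding a constant to all entries of $e$ does not change $\cA_e$, and the theorem has the following consequence.

\begin{corollary}\label{cor:A}
The stacks $\cA_e$ of a given genus $g$ are all Cohen--Macaulay if and only if $g\leq2$. For fixed $g$, and outside the series $(0,\dots,0,n)$ and $(0,n,\dots,n)$, there are only finitely many types with $e_1=0$ for which $\cA_e$ is Cohen--Macaulay.
\end{corollary}

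Normalizing restores the condition $(S_2)$, but it does not restore the Cohen--Macaulay property.

\begin{theorem}[\textit{cf.} Section~\ref{sec:norm}]\label{thm:B}
Suppose that $e$ has a segment $(\alpha,\beta^{(m)},\gamma)$ with $\alpha<\beta<\gamma$. Put $n=m+1$ if $\beta-\alpha=1$ or $\gamma-\beta=1$, and put $n=m$ otherwise. If $(n-2)(p-1)\geq2$, then the normalization of $\cA_e$ is not Cohen--Macaulay.
\end{theorem}

For example, this applies to $e=(0,1,\dots,1,2)$ when $p$ is odd and $g\geq4$, and when $p=2$ and $g\geq5$.

\begin{proof}[Strategy of proof]
Both statements depend only on $p$-divisible groups, so we may work at products with many ordinary elliptic factors. An ordinary factor gives rise to a torsion point on the remaining part of the $p$-divisible group. The type of a lift to characteristic zero is reflected in the linear relations among these points.

For Theorem~\ref{thm:A} we map a modular curve to $\cA_{g,d}$. A computation at an ordinary point shows that the curve lies in $\cA_e$ modulo a certain power $p^b$, and this then also holds at the supersingular points. There the torsion points give an equation of $\cA_e$ that restricts to $p^b$ on the curve and lies in the ideal generated by $p$ and the parameter of the curve. This is incompatible with $(S_2)$. The type $(0,1,2)$ is treated separately, by linkage.

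For Theorem~\ref{thm:B} we show that certain branches of $\cA_e$ are formally smooth over the scheme of points of order $p$ on a universal principally polarized abelian variety of dimension $n$, possibly after adjoining a $p$-th root of unity. The normalization of that scheme is studied by means of a small morphism from a parahoric moduli space.
\end{proof}

We do not obtain a complete list of the Cohen--Macaulay types. Theorem~\ref{thm:A} says nothing about $(0,\dots,0,n)$, $(0,0,2,2)$ or $(0,1,1,2)$, for instance, and Theorem~\ref{thm:B} says nothing about $g=3$. For odd $p$ the two theorems together show that if $e$ has at least three distinct entries, then $\cA_e$ or its normalization fails to be Cohen--Macaulay.

\section{Types of polarizations}

In this section we fix notation and collect some elementary facts about types. A \emph{polarized $p$-divisible group} $(X,\lambda)$ over $k$ always means the $p$-divisible group of a polarized abelian variety. Duals are denoted by $X^t$.

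\subsection{Deformation rings}\label{sec:def}

We use the following notation and facts:
\begin{itemize}
\item We write $\Def(X,\lambda)=\Spf R$ for the deformation space over $W$. By the Serre--Tate theorem \cite[Theorem 1.2.1]{Kat81}, $R$ is the complete local ring of $\cA_{g,d}$ at any $k$-point with $p$-divisible group $(X,\lambda)$.

\item By \cite{Oor71,NO80}, $R$ is a $W$-flat complete intersection of dimension $1+g(g+1)/2$, and the non-ordinary locus of $\Spec R/p$ has codimension at least $2$ in $\Spec R$. The generic fiber of $\cA_{g,d}$ is smooth, so $R$ is reduced by excellence.

\item A \emph{lift} is a local $W$-homomorphism $R\to\cO_L$, where $L$ is a finite extension of $W[1/p]$. We fix a generator of $\Zp(1)$. The Tate module of a lift then carries the alternating form $\psi(z,z')=\langle\lambda z,z'\rangle$. This form is an orthogonal sum of hyperbolic planes scaled by $p^{e_1},\dots,p^{e_g}$, where $e$ is the type of the lift.

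\item We write $I_e\subseteq R$ for the ideal of $\cA_e$. Then $\Spec R/I_e$ is a reduced union of irreducible components of $\Spec R$. An element of $R$ lies in $I_e$ if and only if it vanishes at all lifts of type $e$.
\end{itemize}

\subsection{Computing, shifting and dualizing types}

\begin{lemma}\label{lem:type}
Let $\psi$ be an alternating form of type $e$ with Gram matrix $\Psi$, where $g\geq 2$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The rank of $\psi$ modulo $p$ is twice the number of indices $i$ with $e_i=0$.
\item The least integer $\gamma$ such that $p^\gamma\Psi^{-1}$ is integral is $e_g$.
\item The $4\times4$ Pfaffians of $\Psi$ generate the ideal $(p^{e_1+e_2})$. In particular, if $\psi$ is congruent modulo $p^\beta$ to the exterior product of two linear forms, then $e_1+e_2\geq\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements are independent of the basis, and they are clear for an orthogonal sum of scaled hyperbolic planes.
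\end{proof}

\begin{lemma}\label{lem:shift}
The stack $\cA_e$ is isomorphic to $\cA_{(e_1+1,\dots,e_g+1)}$ and to $\cA_{(0,e_g-e_{g-1},\dots,e_g-e_1)}$.
\end{lemma}

\begin{proof}
On generic fibers the isomorphisms send $(A,\lambda)$ to $(A,p\lambda)$ and to $(A^t,p^{e_g}\lambda^{-1})$. The locus where a quasi-isogeny is an isogeny is a closed subscheme of the base \cite[Proposition 2.9]{RZ96}. Hence these maps and their inverses extend to the flat closures.
\end{proof}

\section{Deformations with ordinary factors}

We abbreviate $\mu=\mu_{p^\infty}$ and write $\OO=\mu\oplus\Qp/\Zp$ for the $p$-divisible group of an ordinary elliptic curve over $k$. We identify $\OO$ with its dual by the principal polarization. For $c\geq0$, we denote by $\OO(c)$ the group $\OO$ with $p^c$ times this polarization. Base rings are complete Noetherian local $W$-algebras $R$ with residue field $k$.

\subsection{Extension classes}

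For a $p$-divisible group $\cH$ over $R$, let $\cH^{\wedge}(R)$ be the group of points of its formal group with values in the maximal ideal. Recall that $\cH^\wedge(R)$ classifies the extensions of $\Qp/\Zp$ by $\cH$ that are equipped with a splitting over $k$, compatibly with pushouts and pullbacks; compare \cite[Appendix]{Mes72} and \cite[Section 2]{Kat81}. Over an Artinian base, the $p^n$-torsion of the extension with class $u$ is the sheaf
\begin{equation}\label{eq:torsion}
\{(j,z)\in\ZZ\times\cH\mid p^nz=ju\}\,/\,\ZZ\cdot(p^n,u).
\end{equation}

Now consider a polarized $p$-divisible group of the form
\begin{equation}\label{eq:X}
(X,\lambda)=\OO(c_1)\oplus\dots\oplus\OO(c_a)\oplus(Y,\lambda_Y).
\end{equation}
The group $Y$ is allowed to have ordinary factors of its own. The next definition is modeled on the degeneration data of Faltings and Chai \cite[Chapters II and III]{FC90}.

\begin{definition}\label{def:u}
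Let $\cX$ be a deformation of $X$ over $R$. The inclusion of $\mu^a$ and the projection to $(\Qp/\Zp)^a$ lift uniquely to $\cX$, and likewise for $\cX^t$. We attach the following data to $\cX$:
\begin{itemize}
\item $\cX_1$ is the kernel of $\cX\to(\Qp/\Zp)^a$, and $\cY=\cX_1/\mu^a$, a deformation of $Y$.
\item $u_1,\dots,u_a\in\cY^\wedge(R)$ are the classes of the extension $\cX/\mu^a$ of $(\Qp/\Zp)^a$ by $\cY$.
\item $u'_1,\dots,u'_a\in(\cY^t)^\wedge(R)$ are the classes of the extension $\cX^t/\mu^a=\cX_1^t$ of $(\Qp/\Zp)^a$ by $\cY^t$.
\end{itemize}
If $\lambda$ lifts to $\cX$, then it induces a lift $\lambda_\cY$ of $\lambda_Y$, and we have $\lambda_\cY(u_i)=p^{c_i}u'_i$. If in addition $\lambda_\cY$ is divisible by $p^{c_i}$, we define the \emph{torsion invariant}
\[
t_i=(p^{-c_i}\lambda_\cY)(u_i)-u'_i\ \in\ (\cY^t)^\wedge[p^{c_i}](R).
\]
\end{definition}

If $Y$ comes from an elliptic curve and $\lambda_Y$ is $p^N$ times the principal polarization, then the same holds for every deformation of $Y$. In that case $t_i$ is defined whenever $c_i\leq N$.

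\begin{lemma}\label{lem:gram}
Consider a lift of \eqref{eq:X}, and put $D=\operatorname{diag}(p^{c_1},\dots,p^{c_a})$. Its Tate module has a basis consisting of a basis $x_1,\dots,x_a$ of $T_p(\mu^a)$, lifts to $T_p\cX_1$ of a basis of $T_p\cY$, and lifts $y_1,\dots,y_a$ of the standard basis of $\Zp^a$, in which the Gram matrix is
\[
\Psi=\begin{pmatrix}0&0&D\\0&\Psi_Y&-\Theta^{T}\\-D&\Theta&Z\end{pmatrix}.
\]
Here $\Psi_Y$ is the Gram matrix of $T_p\cY$ and $Z$ is alternating. We have
\begin{equation}\label{eq:inverse}
\Psi^{-1}=\begin{pmatrix}D^{-1}(Z+\Theta\Psi_Y^{-1}\Theta^T)D^{-1}&D^{-1}\Theta\Psi_Y^{-1}&-D^{-1}\\ \Psi_Y^{-1}\Theta^TD^{-1}&\Psi_Y^{-1}&0\\ D^{-1}&0&0\end{pmatrix}.
\end{equation}
If $t_i$ is defined, then as an element of $\Hom(T_p\cY,\ZZ/p^{c_i})$ it is the $i$-th row of $\Theta$ modulo $p^{c_i}$.
\end{lemma}

\begin{proof}
The shape of $\Psi$ expresses that $\lambda$ respects the filtrations and induces $D$, $\lambda_\cY$ and $D$ on the graded pieces. One checks \eqref{eq:inverse} by multiplying out.

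For the last claim we apply \eqref{eq:torsion} over the Artinian quotients of the base. Locally in the flat topology, a lift to $(\cX/\mu^a)[p^{c_i}]$ of the $i$-th standard generator is a pair $(1,z)$ with $p^{c_i}z=u_i$. Its image under $\lambda$ is
\[
(p^{c_i},\lambda_\cY z)=(0,\lambda_\cY z-u'_i)=(0,t_i).
\]
This is an identity between morphisms of finite schemes, so it passes to the limit. Hence the image of $\lambda y_i$ in $(\cX^t/\mu^a)[p^{c_i}]$ is $t_i$, as claimed.
\end{proof}

\subsection{Adding one ordinary factor}

We now take $a=1$ and drop the index $i$.

\begin{proposition}\label{prop:smooth}
Let $(X,\lambda)=\OO(c)\oplus(Y,\lambda_Y)$. Then the morphism
\[
\Def(X,\lambda)\lra\bigl\{(\cY,\lambda_\cY,u,u')\bigm|(\cY,\lambda_\cY)\in\Def(Y,\lambda_Y),\ u\in\cY^\wedge,\ u'\in(\cY^t)^\wedge,\ \lambda_\cY(u)=p^cu'\bigr\}
\]
is formally smooth of relative dimension $1$.
\end{proposition}

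\begin{proof}
First ignore polarizations. Giving $\cX_1$ is the same as giving $(\cY,u')$, and giving $\cX$ then amounts to giving a point of $\cX_1^\wedge$. The image of this point in $\cY^\wedge$ is $u$. Thus $\cX\mapsto(\cY,u,u')$ is formally smooth of relative dimension $1$.

The homomorphism $\bar\lambda\colon X/\mu\to X^t/\mu$ induced by $\lambda$ lifts if and only if $\lambda_Y$ lifts and $\lambda_\cY(u)=p^cu'$. So it remains to see that $\lambda$ lifts whenever $\bar\lambda$ does. By induction we may assume that $R$ is Artinian and that $\lambda$ lifts to $R/J$, for an ideal $J$ of length one.

Put $V=\Lie X^t$. The obstruction to lifting $\lambda$ further lies in $V\otimes V\otimes J$. It is alternating, also for $p=2$. Indeed, on the corresponding abelian scheme over $R/J$ the polarization comes from a line bundle, and the obstruction for $\lambda$ is the image of the obstruction in $\bigwedge^2V\otimes J$ for this line bundle; see \cite[Section 2.3]{Oor71}. By functoriality, its image in $V\otimes(V/\Lie\mu)\otimes J$ is the obstruction for $\bar\lambda$, which vanishes. An alternating tensor of rank at most one is zero.
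\end{proof}

\begin{corollary}\label{cor:segment}
Let $e'$ be a segment of $e$. For every complete local ring $R'$ of $\cA_{e'}$ at a $k$-point, some complete local ring of $\cA_e$ is a power series ring over $R'$.
\end{corollary}

\begin{proof}
By induction and Lemma~\ref{lem:shift} we may assume that $e=(0,e')$. Apply Proposition~\ref{prop:smooth} with $c=0$. The equation determines $u'$, so $\Def(X,\lambda)\to\Def(Y,\lambda_Y)$ is formally smooth. For any lift, $x$ and $y$ span a unimodular hyperbolic plane whose orthogonal complement is isometric to $T_p\cY$. So the components of type $e$ are exactly the preimages of the components of type $e'$.
\end{proof}

\subsection{A modular curve in $\cA_{g,d}$}\label{sec:curve}

Let $e$, $c=(c_1,\dots,c_g)$ and $b$ be given by one of the following two rows:
\[
\begin{array}{c|c|c|c|c}
&e&c&b&\text{conditions}\\ \hline
\text{(A)}&(0,\beta^{(m)},\gamma)&(1,\beta^{(m)},\gamma-1)&m+1&\beta\geq1,\ \gamma\geq\beta+2\\
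\text{(B)}&(0,0,\gamma,\gamma)&(1,1,\gamma-1,\gamma-1)&2&\gamma\geq3
\end{array}
\]
The entries of $e$ and of $c$ have the same sum. Let $\cE_0$ be the canonical lift to $W$ of an ordinary elliptic curve. Let $\cM$ be a fine modular curve over $W$ of level prime to $p$ with connected special fiber. We define
\[
\iota\colon\cM\lra\cA_{g,d},\qquad\cE\longmapsto\bigl(\cE_0^{g-1}\times\cE,\ p^{c_1}\times\dots\times p^{c_g}\bigr).
\]

\begin{proposition}\label{prop:contact}
The reduction of $\iota$ modulo $p^b$ factors through $\cA_e$.
\end{proposition}

\begin{proof}
The scheme $\cM\otimes W/p^b$ is irreducible and has no embedded points. It therefore suffices to prove the claim in the complete local ring $W[[q-1]]$ of an ordinary point, where $q$ is the Serre--Tate parameter.

At this point $(X,\lambda)=\bigoplus_i\OO(c_i)$. By \cite[Theorem 2.1]{Kat81}, $\Def(X,\lambda)$ is given in Serre--Tate coordinates $(q_{ij})$ by the equations $q_{ij}^{p^{c_j}}=q_{ji}^{p^{c_i}}$. Lemma~\ref{lem:gram} with $Y=0$ shows that the form on a lift is
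\[
\psi=\sum_ip^{c_i}x_i^*\wedge y_i^*+\sum_{i<j}Z_{ij}\,y_i^*\wedge y_j^*,
\]
where the stars denote the dual basis. Let $i<j$, so that $c_i\leq c_j$. Applying the same lemma with $Y$ equal to the $j$-th factor, we see that $Z_{ij}$ modulo $p^{c_i}$ corresponds to the root of unity $q_{ij}^{p^{c_j-c_i}}q_{ji}^{-1}\in\mu_{p^{c_i}}$. By adding multiples of $x_i$ to $y_j$, we can replace $Z_{ij}$ by any representative of this class.

We claim that there is a $b$-dimensional $\Fp$-vector space $\Lambda$ of families $(\omega_{ij})_{i<j}$ in $\Fp$ such that, for every non-zero $\omega\in\Lambda$, the form with $Z_{ij}\equiv p^{c_i-1}\omega_{ij}$ has type $e$. Let $\tilde e$ denote the type of this form.
\begin{itemize}
\item In case (A), let $\Lambda$ be parametrized by $(w_2,\dots,w_g)$. Put $\omega_{1j}=w_j$ for $2\leq j\leq g$ and $\omega_{jg}=-w_j$ for $2\leq j<g$, and let all other entries be zero. Lift the $w_j$ to $\Zp$. Since $Z\not\equiv0$ modulo $p$, we have $\tilde e_1=0$. Next,
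\[
\psi\equiv\bigl(y_1^*+p^{\beta-1}y_g^*\bigr)\wedge\Bigl(\sum_{j\geq2}w_jy_j^*-px_1^*\Bigr)\pmod{p^\beta},
\]
so $\tilde e_2\geq\beta$. The possibly non-zero entries of $p^\gamma D^{-1}ZD^{-1}$ above the diagonal are $w_g$, together with $-w_j$ and $p^{\gamma-1-\beta}w_j$ for $2\leq j<g$. By \eqref{eq:inverse} this gives $\tilde e_g=\gamma$. Comparing sums, we get $\tilde e=e$.

\item In case (B), put $\omega_{12}=\omega_{34}=0$ and let the block $(\omega_{ij})_{i\leq2<j}$ run through a subfield $\mathbb F_{p^2}\subseteq M_2(\Fp)$. Then $\psi$ has rank $4$ modulo $p$, and $p^\gamma\Psi^{-1}$ is integral. So $\tilde e_1=\tilde e_2=0$ and $\tilde e_4\leq\gamma$, and again $\tilde e=e$.
\end{itemize}

Let $(\zeta_{ij})_{i<j}$ be the coordinates on the group scheme $\Lambda\otimes\mu_p\cong\mu_p^b$. Define
\[
\kappa\colon\Spf W[[q-1]]\times(\Lambda\otimes\mu_p)\lra\Def(X,\lambda)
\]
by $q_{gg}=q$ and $q_{ji}=\zeta_{ij}^{-1}$ for $i<j$, with all other coordinates equal to $1$. The restriction of $\kappa$ to the unit section is $\iota$.

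Let $f\in I_e$. Then $\kappa^*f$ is an element of the group ring $W[[q-1]][\Lambda^\vee]$, and by the claim it is killed by every non-trivial character of $\Lambda^\vee$. It is therefore a multiple of the sum of all group elements. Hence its augmentation $\iota^*f$ is divisible by $p^b$.
\end{proof}

\section{Application to the moduli spaces}

By Corollary~\ref{cor:segment} and Lemma~\ref{lem:shift}, it suffices to prove Theorems~\ref{thm:A} and~\ref{thm:B} when $e$ is equal to the given segment and $\alpha=0$. We may also interchange the two differences $\beta-\alpha$ and $\gamma-\beta$. Here and below we use that, for excellent rings, normalization commutes with completion and with adjoining power series variables.

\subsection{Failure of Serre's condition}\label{sec:S2}

Let $e$, $c$ and $b$ be as in Section~\ref{sec:curve}. Let $Y$ be the $p$-divisible group of a supersingular elliptic curve, identified with its dual. Put
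\[
(X,\lambda)=\OO(c_1)\oplus\dots\oplus\OO(c_{g-1})\oplus(Y,p^{\gamma-1}),\qquad\Def(X,\lambda)=\Spf R.
\]
Let $S=W[[\tau]]$ be the deformation ring of $Y$. The group $\cY$ makes $R$ an $S$-algebra, and the torsion invariants $t_1,\dots,t_{g-1}\in\cY^\wedge(R)$ are all defined. The morphism $\iota$ induces an $S$-algebra homomorphism $\iota^*\colon R\to S$ under which they vanish.

\begin{lemma}\label{lem:rank}
At every lift of type $e$, the points $t_1,\dots,t_b$ generate a group of order $p$.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:gram} we have $\Psi_Y=p^{\gamma-1}J$ with $J$ unimodular of size $2$. Put $\Theta'=pD^{-1}\Theta$. The matrix $p^\gamma\Psi^{-1}$ is integral, and its first two blocks are
\begin{equation}\label{eq:blocks}
p^\gamma D^{-1}ZD^{-1}+p^{-1}\Theta'J^{-1}\Theta'^{\,T}\qquad\text{and}\qquad\Theta'J^{-1}.
\end{equation}
So $\Theta'$ is integral. Thus each $t_i$ is killed by $p$, and as an element of $\Hom(T_p\cY,\ZZ/p)$ it is the reduction of the $i$-th row $\theta'_i$ of $\Theta'$.

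For $i<j\leq b$, the entry $p^{\gamma-c_i-c_j}Z_{ij}$ of $p^\gamma D^{-1}ZD^{-1}$ is divisible by $p$. This is clear in case (B), and in case (A) when $i=1$. In case (A) with $i\geq2$, the Pfaffian of $(x_1,y_1,y_i,y_j)$ is $pZ_{ij}$. By Lemma~\ref{lem:type} it is divisible by $p^\beta$, so the entry is divisible by $p^{\gamma-\beta-1}$.

The integrality of the first block of \eqref{eq:blocks} now gives $\det(\theta'_i,\theta'_j)\equiv0$ modulo $p$ for all $i,j\leq b$. Hence $t_1,\dots,t_b$ generate a group of order at most $p$.

Suppose that they all vanish. In case (A) we have $b=g-1$, so $\Theta'$ is divisible by $p$. Then every block of $p^\gamma\Psi^{-1}$ is divisible by $p$, which contradicts $e_g=\gamma$. In case (B) the third row of $\Theta$ is $p^{\gamma-2}\theta'_3$, so all of $\Theta$ is divisible by $p$. Modulo $p$ only the alternating $3\times3$ block $Z$ of $\Psi$ survives. Its rank is at most $2$, which contradicts $e_1=e_2=0$.
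\end{proof}

Choose a coordinate $z$ on the universal formal group over $S$, and put
\[
\Phi(z)=[p](z)/z,\qquad r(z_1,z_2)=z_1\prod_{j=0}^{p-1}\bigl(z_2-[j](z_1)\bigr).
\]
Then $\Phi(0)=p$, and $\Phi$ vanishes at the non-zero $p$-torsion points of any lift. The series $r$ vanishes at linearly dependent pairs of $p$-torsion points. The products $\prod_i\Phi(z_i)$ used below are the equations of the non-null locus in the sense of Kottwitz and Wake \cite{KW17}.

\begin{lemma}\label{lem:socle}
In $S[[z_1,z_2]]$ we have $\Phi(z_1)\Phi(z_2)\in\bigl(p,\ \tau,\ [p](z_1),\ [p](z_2),\ r(z_1,z_2)\bigr)$.
\end{lemma}

\begin{proof}
As $Y$ has height $2$, the quotient by the first four generators is $k[z_1,z_2]/(z_1^{p^2},z_2^{p^2})$. In this ring $\Phi(z_1)\Phi(z_2)$ is a unit times $(z_1z_2)^{p^2-1}$, and therefore lies in every non-zero ideal. The image of $r$ is non-zero because its initial form is $z_1z_2^p-z_1^pz_2$.
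\end{proof}

\begin{proposition}\label{prop:main}
In cases \textup{(A)} and \textup{(B)} the ring $R/I_e$ does not satisfy $(S_2)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:contact} we have $\iota^*(I_e)\subseteq p^bS$. In particular $I_e\neq R$.

Let $z_i\in R$ be the coordinate of $t_i$, and put $h=\Phi(z_1)\cdots\Phi(z_b)$. By Lemma~\ref{lem:rank}, the elements $h$, $[p](z_1)$, $[p](z_2)$ and $r(z_1,z_2)$ lie in $I_e$. The last three are killed by $\iota^*$, whereas $\iota^*h=p^b$. Since $b\geq2$, Lemma~\ref{lem:socle} allows us to subtract from $h$ a combination of these three elements so as to obtain
\[
f\in I_e\cap(p,\tau)R\qquad\text{with}\qquad\iota^*f=p^b.
\]

Suppose that $R/I_e$ satisfies $(S_2)$. The locus $p=\tau=0$ is non-ordinary, so it has codimension $2$ in $\Spec R/I_e$. Thus $(p,\tau)$ is a regular sequence on $R/I_e$. The vanishing of the first Koszul homology gives $I_e\cap(p,\tau)R=(p,\tau)I_e$. Applying $\iota^*$ to $f$, we find $p^b\in(p,\tau)p^bS$, which is false.
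\end{proof}

\begin{proposition}\label{prop:012}
The stack $\cA_{(0,1,2)}$ does not satisfy $(S_2)$.
\end{proposition}

\begin{proof}
The stack $\cA_{3,p^3}$ is the union of $\cA_{(0,1,2)}$, $\cA_{(0,0,3)}$ and $\cA_{(1,1,1)}\cong\cA_{3,1}$. We study the intersection of the last two.
\begin{itemize}
\item It contains no ordinary point. An ordinary point of $\cA_{(1,1,1)}$ has $p$-divisible group $\OO(1)^3$. For any lift, $p^2\Psi^{-1}$ is integral by \eqref{eq:inverse}, so its type has $e_3\leq2$.

\item It contains every point of $\cA_{(1,1,1)}$ of $p$-rank $2$. Such a point has $p$-divisible group $\OO(1)^2\oplus(Y,p)$, with $Y$ as above. Choose a lift $\cY$ of $Y$ over some $\cO_L$, together with a basis $P,Q$ of its $p$-torsion points. By Proposition~\ref{prop:smooth} there is a lift $\cY'$ of $\OO(1)\oplus(Y,p)$ with $u=0$ and $u'=P$. After enlarging $L$, the point $Q$ lifts to a $p$-torsion point $\tilde Q$ of $(\cY'^{\,t})^\wedge$. Apply the proposition again, to $\cY'$ with $u=0$ and $u'=\tilde Q$. The result is a lift of $\OO(1)^2\oplus(Y,p)$ with torsion invariants $-P$ and $-Q$. For this lift $\Theta$ is invertible, so $\psi$ has rank $4$ modulo $p$ and the type is $(0,0,3)$.
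\end{itemize}

The locus of $p$-rank $2$ has codimension one in the special fiber of $\cA_{3,1}$. Let $R_\eta$ be the local ring of an \'etale chart of $\cA_{3,p^3}$ at a generic point of this locus. It is a reduced complete intersection of dimension $2$. Let $I\subseteq R_\eta$ be the ideal of $\cA_{(0,1,2)}$, and let $I'$ be the ideal of $\cA_{(0,0,3)}\cup\cA_{(1,1,1)}$. These ideals are the annihilators of one another.

Every non-closed point of $\Spec R_\eta$ is ordinary or of characteristic zero. By the two observations above, the punctured spectrum of the two-dimensional local ring $R_\eta/I'$ is disconnected. Hence this ring is not Cohen--Macaulay \cite{Har62}; in particular $I'\neq0$ and $I\neq R_\eta$.

If two proper ideals of a Gorenstein local ring are the annihilators of one another, then one quotient is Cohen--Macaulay if and only if the other is \cite[Proposition 1.3]{PS74}. So the two-dimensional ring $R_\eta/I$ is not Cohen--Macaulay.
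\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
In case (a) with $\gamma-\alpha\geq3$ we may assume that $\gamma-\beta\geq2$, and we are in case (A). The only other possibility in (a) is the type $(0,1,2)$. Case (b) is case (B). So the theorem follows from Propositions~\ref{prop:main} and~\ref{prop:012}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
For $g\leq2$ every deformation ring is the quotient of a regular local ring by at most one equation. The same then holds for any reduced union of its components, which is therefore Cohen--Macaulay. For $g\geq3$, Theorem~\ref{thm:A} applies to every type with pairwise distinct entries.

Now let $e$ be a type to which the theorem does not apply. If $e$ takes at least three values, then these are consecutive integers. If it takes two values, then either they differ by at most $2$ or one of them occurs only once. This gives the second assertion.
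\end{proof}

\subsection{The normalization}\label{sec:norm}

Let $n$ be an integer with $(n-2)(p-1)\geq2$. Let $B$ be a principally polarized abelian variety over $k$ of dimension $n$, $p$-rank $0$ and $a$-number $2$. For example, one can multiply a supersingular elliptic curve by a variety of $p$-rank $0$ and $a$-number $1$, which exists by \cite{NO80}.

From now on $S$ denotes the deformation ring of $B$, a power series ring over $W$, and $\cB$ denotes the universal abelian scheme over $S$. Let $N$ be the integral closure of $S$ in the finite \'etale $S[1/p]$-algebra that classifies subgroups of $\cB$ of order $p$.

\begin{proposition}\label{prop:klingen}
The $S$-module $N$ is not free.
\end{proposition}

\begin{proof}
Let $\pi\colon P\to\Spec S$ be the projective scheme of isotropic finite locally free subgroups of $\cB[p]$ of order $p$. It is the base change to $S$ of a Siegel moduli space with parahoric level. That space is flat with smooth generic fiber and reduced special fiber \cite{dJo93b}, \cite[Theorem 2.1]{Gor03}, and the ordinary locus is dense in its special fiber \cite{NG02,Yu04}. In particular $P$ is normal and $N=\Gamma(P,\cO_P)$.

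Let $V\subseteq\Spec S$ be the closed set over which $\pi$ has fibers of positive dimension, and let $U$ be its complement. The set $V$ lies in the non-ordinary locus of the special fiber. Hence $\pi^{-1}(V)$ has codimension at least $2$, and $V$ has codimension at least $3$.

Suppose that $N$ is free. Since $\pi$ is finite over $U$, we get
\[
H^1(\pi^{-1}(U),\cO_P)=H^1(U,N)=H^2_V(N)=0.
\]
As $P$ is normal, $H^1(P,\cO_P)$ injects into this group, so it vanishes as well. The geometric points of the closed fiber of $\pi$ are the subgroups $\alpha_p$ of $B$, and they form a projective line. Thus $H^2$ of every coherent sheaf on $P$ is zero. It follows that $H^1(C,\cO_C)=0$ for every closed subscheme $C\subseteq P$.

Let $C\subseteq\mathbb P^{n-1}_k$ be the scheme of lines in $\Lie B$ that are killed by the $p$-operation. Such a line corresponds to a subgroup of order $p$ of the Frobenius kernel of $B$, and the Frobenius kernel is isotropic. This defines a monomorphism $C\to P$, which is a closed immersion because $C$ is proper.

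The $p$-operation has rank $n-2$, so in suitable coordinates $C$ is given by $z_3^p=\dots=z_n^p=0$. Under the projection to $\mathbb P^1$ by $(z_1:z_2)$, the direct image of $\cO_C$ is
\[
\bigoplus_{0\leq j_3,\dots,j_n<p}\cO_{\mathbb P^1}(-j_3-\dots-j_n).
\]
It has a summand of degree $-(n-2)(p-1)\leq-2$. Hence $H^1(C,\cO_C)\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume that $e=(0,\beta^{(m)},\gamma)$, and that $\gamma-\beta=1$ if one of the two differences is $1$. Put $s=\gamma-\beta-1$. We define a polarized $p$-divisible group $(Y,\lambda')$ of dimension $m+1$ by
\[
(Y,\lambda')=B[p^\infty]\quad\text{if }s=0,\qquad(Y,\lambda')=\OO(s)\oplus B[p^\infty]\quad\text{if }s>0.
\]
Its deformation ring $S'$ is a power series ring over $S$. For $s>0$ this follows from Proposition~\ref{prop:smooth}, where the equation now determines $u$. By Lemmas~\ref{lem:type} and~\ref{lem:gram}, all lifts of $(Y,\lambda')$ have type $(0^{(m)},s)$.

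Let $\cY$ be the universal deformation, and let $G=(\cY^t)^\wedge[p]$, a finite flat group scheme over $S'$. We single out an open and closed subscheme $G^\circ$ of its generic fiber:
\begin{itemize}
\item If $s=0$, then $G=\cB[p]$, and $G^\circ$ is the complement of the origin.

\item If $s>0$, then $G$ is the Cartier dual of $(\cY/\mu)[p]$. The polarization induces a retraction $(\cY/\mu)[p]\to\cB[p]$, whose kernel $K$ is isomorphic to $\ZZ/p$. So $G=\cB[p]\times\mu_p$. We let $G^\circ$ be the locus where both components are non-trivial.
\end{itemize}
In the second case, the radical modulo $p$ of the form on a lift of $(Y,\lambda')$ has order $p^2$, contains $\mu_p$ and maps onto $K$. Hence no point of $G^\circ$, viewed as a linear form on $T_p\cY/p$, vanishes on this radical.

Now put $(X,\lambda)=\OO(1)\oplus(Y,p^\beta\lambda')$, with deformation ring $R$. Consider the closed subscheme of $\Spec R$ where $\lambda'$ itself lifts. On it the equation $p^\beta\lambda'(u)=pu'$ says precisely that $t=p^{\beta-1}\lambda'(u)-u'$ lies in $G$. By Proposition~\ref{prop:smooth} this subscheme is therefore
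\[
\Spec\cO(G)[[v_1,\dots,v_{m+2}]].
\]
It has pure dimension $1+(m+1)(m+2)/2+(m+2)=\dim R$. So its irreducible components are irreducible components of $\Spec R$.

We claim that every lift lying over $G^\circ$ has type $e$. Let $\tilde e$ be its type, and write $\Psi_Y=p^\beta\Psi'$ in Lemma~\ref{lem:gram}. The row $\Theta$ reduces to $t\neq0$, so $\tilde e_1=0$. We have $\psi\equiv y^*\wedge(\Theta-px^*)$ modulo $p^\beta$, so $\tilde e_2\geq\beta$.

The upper left block of $p^\gamma\Psi^{-1}$ is zero, being alternating of size one. The next block is $\Theta\cdot p^s\Psi'^{-1}$. Apart from this block and the one symmetric to it, all entries are divisible by $p$. The matrix $p^s\Psi'^{-1}$ is integral. Modulo $p$ its columns span all of $T_p\cY/p$ if $s=0$, and the radical if $s>0$. So $\Theta\cdot p^s\Psi'^{-1}$ is non-zero modulo $p$, and $\tilde e_g=\gamma$. Comparing sums proves the claim.

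Let $N'$ be the integral closure of $S'$ in $\cO(G^\circ)$. By the claim, $N'[[v_1,\dots,v_{m+2}]]$ is a direct factor of the normalization of $R/I_e$. Suppose that this normalization is Cohen--Macaulay. Then so is $N'$. Being finite and torsion-free over the regular local ring $S'$, it is then free.

Sending a non-zero point of $\cB[p]$ to the subgroup it generates makes $N'$ a finite algebra over the normal ring $N\otimes_SS'$. Its generic degree is $p-1$ or $(p-1)^2$, hence a unit. The trace thus exhibits $N\otimes_SS'$ as a direct summand of $N'$. So $N\otimes_SS'$ is free over $S'$, and $N$ is free over $S$. This contradicts Proposition~\ref{prop:klingen}.
\end{proof}

\end{document}
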